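# Three Tours for Cycle Cut Instances of TSP Beyond the Half-Integral Case

Claude

*Autonomous unpublished manuscript*

**Abstract.** We round cycle cut solutions of the subtour linear program for metric TSP without assuming half-integrality. Whenever such a solution costs as much as a minimum 1-tree, we find a tour of at most 4/3 times its cost. The factor is optimal, and the solution may have arbitrary denominators. For general costs we obtain the factor 3/2 − θ/(4 − 2θ), where θ measures how evenly nested tight cuts share their edges. This is 4/3 for evenly shared cuts and at most 7/5 for third-integral solutions. The algorithm is deterministic. It builds three tours at once from a ℤ₂ × ℤ₂-valued flow.

## 1 Introduction

The metric traveling salesperson problem asks for a cheapest Hamiltonian cycle when the costs c obey the triangle inequality. Wolsey [Wol80] showed that the Christofides–Serdyukov algorithm turns a solution x of the subtour LP into a tour of cost at most (3/2)c(x). The four-thirds conjecture says that the right factor is 4/3.

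Karlin, Klein and Oveis Gharan [KKO20] went below 3/2 for half-integral x, with the factor 1.49993. Gupta et al. [GLL+24] and Klein and Taziki [KT25] lowered this factor, the latter to 1.49776. For arbitrary x, the published improvement over 3/2 is about 10⁻³⁴ [KKO22, GKL24].

The factor 4/3 is known for several classes of half-integral points. Boyd and Carr [BC11] proved it for triangle points. Bhattacharjee [Bha26] proved it when 2x splits into closed trails of length at most four.

The closest work to ours is by Jin, Klein and Williamson [JKW23]. They proved the factor 4/3 for half-integral *cycle cut* points, in which every tight set with at least two vertices is a union of two smaller tight sets. This class contains the standard examples with gap tending to 4/3. It also contains hard instances for the maximum entropy algorithm (see [JKW26]). Their proof follows a Markov chain on the parities of the four half-edges leaving a tight set. Without half-integrality, arbitrarily many edges can leave a tight set.

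We work with points that have a *binary hierarchy* of tight sets (Definition 2.1). All cycle cut points have one. So do all vertices of the subtour polytope whose support has the maximum possible size, 2n − 3.

Section 2 attaches two numbers to such a hierarchy:

- W ≤ c(x) is the cost of a certain 1-tree.
- θ ∈ (0, 1/2] is a balance parameter. If all entries of x are multiples of 1/q, with q ≥ 2, then θ ≥ 1/q.

**Theorem 1.1.** *Given a solution x of the subtour LP with a binary hierarchy, a deterministic polynomial time algorithm finds a tour of cost at most*

$$\frac43\,W+\frac{2}{3\theta}\,\bigl(c(x)-W\bigr).$$

**Corollary 1.2.** *Let x have a binary hierarchy.*

1. *If a minimum 1-tree costs c(x), we find a tour of cost at most (4/3)c(x), whatever the denominators of x. The factor 4/3 is best possible.*
2. *For all metric costs, we find a tour of cost at most (3/2 − θ/(4 − 2θ))c(x). The factor is 4/3 if θ = 1/2, and at most 7/5 if x is third-integral.*

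Part 1 covers the case in which Wolsey's analysis gains nothing from the tree. For half-integral x, part 2 recovers the bound of [JKW23] with a short proof. The statements for other points are, to our knowledge, new.

These results fall short of the four-thirds conjecture. They do not settle it for all half-integral points, nor for all cycle cut points under arbitrary costs.

### 1.1 Overview of algorithm

As in [JKW23], we descend a hierarchy of tight sets and decide at each set how to join its two children. If an odd number of tour edges enter a child from outside the parent, one joining edge suffices. If the number is even, we need two. So it is enough that each set be odd in two out of three tours.

We arrange this by coloring edges with elements of ℤ₂ × ℤ₂. Such a flow encodes three even subgraphs, a classical fact from the theory of nowhere-zero flows [Jae79]. A set is odd in two of the three exactly when one sum of colors is nonzero. The main step shows that one or two joining edges can always keep this sum nonzero for both children.

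When we take two joining edges, no tour omits both. They play the role of a removable pair of Mömke and Svensson [MS16]. Here the colors provide this guarantee, so the two edges need not share a vertex.

## 2 Our Algorithm

Let V be a set of n ≥ 3 vertices. We write δ(S) for the set of edges with exactly one end in S. We put x(F) = Σ_{e∈F} x_e and c(x) = Σ_e c_e x_e.

### 2.1 Held–Karp Relaxation

The constraints of the subtour LP are

$$x(\delta(v))=2\quad(v\in V),\qquad x(\delta(S))\ge 2\quad(\emptyset\ne S\subsetneq V),\qquad x\ge0 .$$

Fix a feasible x. **From now on, all edge sets are subsets of the support of x.** In particular, an edge set is nonempty if and only if it has positive value. A set S is *tight* if x(δ(S)) = 2.

A *tour* is a connected spanning multigraph with even degrees. Shortcutting turns it into a Hamiltonian cycle of no greater cost.

Fix a vertex r and let R = V ∖ {r}. A *1-tree* is a spanning tree on R together with two edges at r. The cost of a minimum 1-tree is at most c(x) [HK70].

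### 2.2 Hierarchies and blocks

**Definition 2.1.** A *binary hierarchy* for x is a rooted binary tree whose nodes are tight sets, such that

- the root is R,
- the leaves are the singletons in R, and
- every inner node is the disjoint union of its two children.

Let S be an inner node with children T₁ and T₂. Its *link* L(S) is the set of edges between T₁ and T₂. Its two *sides* are

$$\sigma(T_i)=\delta(S)\cap\delta(T_i),\qquad i=1,2 .$$

Thus we have the disjoint unions

$$\delta(S)=\sigma(T_1)\sqcup\sigma(T_2),\qquad \delta(T_i)=\sigma(T_i)\sqcup L(S).\tag{1}$$

The *blocks* are the links of all inner nodes and the two sides of R. They partition the support. Indeed, an edge at r lies in a side of R, and any other edge lies in the link of the smallest node containing both its ends.

For a block L, let m(L) be the least cost of an edge in L. Define

$$W=\sum_{L\text{ a block}} m(L).$$

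Choosing a cheapest edge in every block gives a 1-tree of cost W.

**Definition 2.2.** The *balance* θ is the minimum of 1/2 and all positive numbers x(L(S) ∩ δ(A)), where S is an inner node and A is a grandchild of S.

### 2.3 Description of Algorithm

Let Γ = ℤ₂ × ℤ₂. We construct a coloring φ of the edges by elements of Γ and write φ(F) = Σ_{e∈F} φ(e). Initially every edge has color 0.

We treat the inner nodes from the top down. Treating S changes colors only in L(S). So when we reach S, all colors on δ(S) are final. Lemma 5.1 will show that the two sides of S then have the same nonzero sum, which we call s.

Let T be a child of S. If T is an inner node, call a child A of T *starved* if

$$\varphi(\sigma(T)\cap\delta(A))=0 .$$

At most one child of T is starved, since these two sums add up to φ(σ(T)) = s ≠ 0. Define

$$K(T)=\begin{cases}L(S)\cap\delta(A)&\text{if $T$ has a starved child $A$,}\\ L(S)&\text{otherwise.}\end{cases}$$

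With T₁ and T₂ the children of S, an *option* at S is one of the following:

- a *single* edge f ∈ K(T₁) ∩ K(T₂);
- a *pair* of edges f₁ ∈ K(T₁) ∖ K(T₂) and f₂ ∈ K(T₂) ∖ K(T₁).

The *excess* of an edge f ∈ L(S) is c_f − m(L(S)). The excess of an option is the total excess of its edges.

**Algorithm 1.**

1. Pick a cheapest edge in each of the two sides of R. Give both edges the same nonzero color.
2. For each inner node S, from the top down, pick an option of minimum excess.
   - If it is a single edge, give that edge the color s.
   - If it is a pair, give its edges the two nonzero colors other than s, in either order.
3. For each of the three nonzero linear maps ℓ : Γ → ℤ₂, form a multigraph F_ℓ as follows.
   - Take one copy of every edge e with ℓ(φ(e)) = 1.
   - For each link with no edge taken, add two copies of its cheapest edge.
   - If no edge at r was taken, add two copies of the cheaper edge from step 1.
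4. Shortcut the cheapest of the three multigraphs.

## 3 Tools

### 3.1 Tight sets

**Fact 3.1.** *Every link and every side has value 1. Hence*

$$c(x)-W=\sum_{L\text{ a block}}\Delta(L),\qquad\text{where }\ \Delta(L)=\sum_{e\in L}x_e\bigl(c_e-m(L)\bigr)\ge 0 .$$

*Proof.* Let S have children T₁ and T₂. Since all three sets are tight, (1) gives

$$x(\sigma(T_1))+x(\sigma(T_2))=2,\qquad x(\sigma(T_i))+x(L(S))=2\quad(i=1,2).$$

So all three values are 1. The identity follows because the blocks partition the support. ∎

The next lemma is the only other property of x that the coloring uses.

**Lemma 3.2.** *Let T be a child of S, and let A and B be the children of T. Then*

$$x(L(S)\cap\delta(A))=x(\sigma(T)\cap\delta(B)).$$

*Proof.* An edge of δ(T) has exactly one end in T, so it lies in exactly one of δ(A) and δ(B). Together with (1), this gives

$$\sigma(A)=(\sigma(T)\cap\delta(A))\sqcup(L(S)\cap\delta(A)),\tag{2}$$

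$$\sigma(T)=(\sigma(T)\cap\delta(A))\sqcup(\sigma(T)\cap\delta(B)).$$

Both left-hand sides have value 1 by Fact 3.1. Subtracting proves the lemma. ∎

**Lemma 3.3.** *Cycle cut points have a binary hierarchy. So do vertices of the subtour polytope with 2n − 3 support edges. If a binary hierarchy exists, one can be found in polynomial time.*

*Proof.* Let x be a cycle cut point, and let S ⊆ R be tight with |S| ≥ 2. Write S = A ∪ B with A and B smaller tight sets. Neither contains the other, so A ∖ B and B ∖ A are nonempty. By posimodularity,

$$x(\delta(A\setminus B))+x(\delta(B\setminus A))\le x(\delta(A))+x(\delta(B))=4 .$$

Each term on the left is at least 2, so A ∖ B is tight. Thus S is the disjoint union of the tight sets A ∖ B and B. Starting from the tight set R, we split recursively.

For the second claim we use a result of [CFN85]. A vertex of the subtour polytope with k support edges is determined by the cut constraints of a laminar family of k tight subsets of R. A laminar family of nonempty subsets of an (n − 1)-element set has at most 2n − 3 members. Equality holds only when the family is a full binary tree whose root is the whole set and whose leaves are the singletons.

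For the last claim, the tight sets are minimum cuts. There are O(n²) of them, and they can be listed in polynomial time. Process those contained in R in order of size. Mark a set if it is a singleton or a disjoint union of two marked sets. A hierarchy exists exactly when R gets marked, and the marking produces it. ∎

### 3.2 Colors

**Fact 3.4.** *The group Γ has the following properties.*

1. *Every element is its own inverse, and any two distinct nonzero elements add up to the third.*
2. *Every nonzero element is sent to 1 by exactly two of the three nonzero linear maps Γ → ℤ₂.*
3. *Every nonzero linear map sends exactly one nonzero element to 0.*

### 3.3 Parity correction

We use the following form of Wolsey's bound.

**Proposition 3.5** ([EJ73, Wol80]). *Let x be feasible for the subtour LP, and let O ⊆ V have even size. Then an edge set of cost at most c(x)/2 whose odd-degree vertices are exactly O can be found in polynomial time.*

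## 4 Overview of Analysis

**Definition 4.1.** An inner node is *good* if its two sides have the same nonzero sum of colors.

A node T can fail to be good only if one of its children A ends up with φ(σ(A)) = 0. Suppose A is starved. Then all of the sum s arrives at its sibling. Lemma 3.2 converts this into a link edge that ends in A, and coloring that edge repairs the sum.

The two children of S may ask for different link edges. In that case we take both edges and give them different colors. This costs no more than a single edge of the same price. Over the three tours, a single edge is used twice and needs a doubled substitute once, for four copies. Each edge of a pair is used twice and needs no substitute, again for four copies.

So every link contributes 4m(L) to the total cost, plus twice the excess of the chosen option. The balance θ bounds this excess in terms of what x pays on the link.

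## 5 Coloring Lemmas

**Lemma 5.1** (Invariant lemma). *Algorithm 1 has an option at every inner node, and every inner node is good. Moreover, φ(δ(v)) = 0 for every v ∈ V.*

*Proof.* Step 1 makes R good and gives φ(δ(r)) = 0. Suppose S is good, with both sides summing to s ≠ 0. Let T₁ and T₂ be its children.

*An option exists.* We claim that

$$x(K(T))\ge\theta\qquad\text{for }T\in\{T_1,T_2\}.\tag{3}$$

If K(T) = L(S), its value is 1. Otherwise T has a starved child A, with sibling B. Then φ(σ(T) ∩ δ(B)) = s ≠ 0, so the set σ(T) ∩ δ(B) is nonempty and has positive value. By Lemma 3.2, K(T) = L(S) ∩ δ(A) has positive value. This value is at least θ by Definition 2.2.

In particular, K(T₁) and K(T₂) are nonempty. If they meet, a single edge is available. If they are disjoint, a pair is available.

*The children have total sum zero.* Under either kind of option, φ(L(S)) = s, by Fact 3.4(1). So (1) gives

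$$\varphi(\delta(T))=s+s=0\qquad\text{for }T\in\{T_1,T_2\}.$$

If T = {v} is a leaf, this is the claim φ(δ(v)) = 0. If T is an inner node, it shows that the two sides of T have equal sums. It then suffices to find one child A of T with φ(σ(A)) ≠ 0. By (2),

$$\varphi(\sigma(A))=\varphi(\sigma(T)\cap\delta(A))+\varphi(L(S)\cap\delta(A)).\tag{4}$$

We consider three cases.

*Case (i): the option is a single edge f, and T has a starved child A.* The first term of (4) is 0. Since f ∈ K(T) ⊆ δ(A), the second term is s ≠ 0.

*Case (ii): the option is a single edge f, and T has no starved child.* Let A be the child of T that contains no end of f. The second term of (4) is 0. The first is nonzero because A is not starved.

*Case (iii): the option is a pair.* Exactly one edge of the pair lies in K(T). Hence K(T) ≠ L(S), so T has a starved child A and K(T) = L(S) ∩ δ(A). The first term of (4) is 0. The second is the color of one edge of the pair, which is nonzero.

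So T is good in every case, and the lemma follows by induction from the root. ∎

**Lemma 5.2** (Excess lemma). *The option chosen at S has excess at most Δ(L(S))/θ.*

*Proof.* Let η be the minimum excess of an option. Write K_i = K(T_i), and set

$$t=x(K_1\cap K_2),\qquad p_1=x(K_1\setminus K_2),\qquad p_2=x(K_2\setminus K_1),\qquad p=\min\{p_1,p_2\}.$$

Every edge of K₁ ∩ K₂ is an option, so it has excess at least η. These edges contribute at least tη to Δ(L(S)).

Suppose p > 0. Let a₁ and a₂ be the least excesses in K₁ ∖ K₂ and K₂ ∖ K₁. Edges attaining them form a pair, so a₁ + a₂ ≥ η. The two difference sets therefore contribute at least

$$p_1a_1+p_2a_2\ge p\,(a_1+a_2)\ge p\eta .$$

If p = 0, they contribute at least pη trivially.

All other contributions are nonnegative. Using (3),

$$\Delta(L(S))\ge(t+p)\,\eta=\min\{x(K_1),x(K_2)\}\cdot\eta\ge\theta\eta. \qquad ∎$$

**Lemma 5.3** (Tour lemma). *Each F_ℓ is a tour.*

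*Proof.* Doubled edges do not affect parity. So the degree of v in F_ℓ is congruent modulo 2 to ℓ(φ(δ(v))), which is 0 by Lemma 5.1.

By step 3, F_ℓ contains an edge of every link. Induction from the leaves shows that every node of the hierarchy induces a connected subgraph of F_ℓ. In particular R does. Step 3 also ensures that F_ℓ has an edge at r. ∎

## 6 Proof of Main Theorem

*Proof of Theorem 1.1.* We add up the costs of the three tours, block by block. Let L be a link, and let η be the excess of its chosen option.

Suppose the option is a single edge f. By Fact 3.4(2), two tours use f once. The third uses a cheapest edge of L twice. The total is

$$2c_f+2m(L)=4m(L)+2\eta .$$

Suppose the option is a pair f₁, f₂. Their colors are distinct and nonzero, so by Fact 3.4(3) every tour contains at least one of them. Hence no doubled edge is added in L. Each of the two edges appears in two tours, and the total is

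$$2c_{f_1}+2c_{f_2}=4m(L)+2\eta .$$

Finally, let m₁ and m₂ be the costs of the two edges chosen in step 1. Two tours use both edges, and the third doubles the cheaper one. The total is

$$2(m_1+m_2)+2\min\{m_1,m_2\}\le4(m_1+m_2).$$

Summing over the blocks and applying Lemma 5.2 and Fact 3.1,

$$\sum_\ell c(F_\ell)\le4W+\frac2\theta\sum_{L\text{ a link}}\Delta(L)\le 4W+\frac2\theta\bigl(c(x)-W\bigr).$$

The cheapest of the three tours costs at most a third of this. The algorithm examines at most quadratically many options at each of the n − 2 inner nodes, so it runs in polynomial time. ∎

*Proof of Corollary 1.2.* **Part 1.** The number W is the cost of a 1-tree, and W ≤ c(x). If a minimum 1-tree costs c(x), then W = c(x). Theorem 1.1 then gives the factor 4/3.

For optimality we use the standard example. Take three disjoint paths a₁…a_k, b₁…b_k and d₁…d_k with k ≥ 3. Add the triangles a₁b₁d₁ and a_kb_kd_k. Let x be 1 on the paths and 1/2 on the triangles, and use the shortest path metric of this graph. Then x is feasible and c(x) = 3k. Every 1-tree has 3k edges of cost at least 1, so a minimum 1-tree costs c(x).

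To get a binary hierarchy, take r = a₁. Split off a₂, …, a_k from R one at a time. Split the remainder into the other two paths. Then split off the vertices of each of these paths in order. All the resulting sets are tight.

Expanding a Hamiltonian cycle along shortest paths gives a tour in the graph of the same cost. In this tour, all edges of any one path have the same parity. An odd path costs at least k − 1. An even path omits at most one edge, so it costs at least 2(k − 2) ≥ k − 1. The first edges of the three paths form a cut, so at least one path is even. Hence the tour costs at least 4k − 6, and (4k − 6)/(3k) → 4/3.

**Part 2.** We may assume c(x) > 0, since otherwise Theorem 1.1 gives a tour of cost 0. Let g = (c(x) − W)/c(x). Theorem 1.1 gives the factor

$$\frac43+\Bigl(\frac{2}{3\theta}-\frac43\Bigr)g,$$

which is nondecreasing in g because θ ≤ 1/2. Correcting the parities of the 1-tree of cost W by Proposition 3.5 gives a second tour, with factor 3/2 − g.

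The two expressions are equal at g = θ/(4 − 2θ). So the cheaper of the two tours has factor at most 3/2 − θ/(4 − 2θ). This equals 4/3 at θ = 1/2 and 7/5 at θ = 1/3, and it decreases as θ grows. ∎

**Remark 6.1.** The parameter θ enters only through Lemma 5.2. An expensive part of a link may have small value and still be needed. Suppose the options could be randomized so that each edge e of a link is chosen with probability at most 2x_e. Then the expected excess on a link L would be at most 2Δ(L), and the proof above would give 4/3 for all cycle cut points and all costs. We do not know whether such a randomization exists.
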